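\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Malg}{M^{\mathrm{alg}}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
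\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\ $\blacksquare$\par\bigskip}

\begin{document}

\title{Hecke Multiplicities for $(\mathrm{mod}\ p)$ Modular Forms of Hodge Type and Algebraic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Serre's letter to Tate \cite{Se} describes the quotient of the space of $(\mathrm{mod}\ p)$ elliptic modular forms of a given weight by the multiples of the Hasse invariant. The description is in terms of functions on the id\`eles of the quaternion algebra ramified at $p$ and $\infty$, and it has two consequences. The first is that modular forms and quaternionic functions carry the same Hecke eigensystems. The second is that the quaternionic side determines, up to a bounded error, \emph{how many times} an eigensystem occurs in each weight (cf.\ Jochnowitz \cite{Jo} and Bergdall--Pollack \cite{BP}).

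The first consequence has been widely generalized, in the language of Gross's algebraic modular forms \cite{Gr}. Ghitza \cite{Gh} proved it for Siegel varieties, and Reduzzi \cite{Red} for the unitary varieties attached to an imaginary quadratic field in which $p$ is inert. Goldring and Koskivirta \cite{GK} compared the coherent cohomology of a Shimura variety of Hodge type with that of its smallest Ekedahl--Oort stratum, and Terakado and Yu \cite{TY} obtained the correspondence with algebraic modular forms. Both works make assumptions on the boundary outside the compact and PEL cases. Reppen \cite{Rep} treated Hecke-stable subschemes of compact varieties of abelian type.

These theorems compare \emph{sets} of eigensystems, with all weights taken together. The finer results known to us concern forms of $GL_2$: besides \cite{Jo} and \cite{BP}, see Rozensztajn \cite{Ro} for asymptotic multiplicities and Fam--Ghitza \cite{FG} for Shimura curves. Here we generalize the second consequence of Serre's letter to all Shimura varieties of Hodge type. We compare multiplicities in one weight and one cohomological degree at a time, with an error term that is uniform in the level and in the eigensystem.

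The statement requires some notation. Let $(G,X)$ be a Shimura datum of Hodge type of dimension $d\geq 1$, let $p$ be an odd prime of good reduction, and put $k=\overline{\F}_p$. Let $\Sb$ be a toroidal compactification of the special fibre of prime-to-$p$ level $K$, with boundary $\partial$. A representation $\rho$ of the centralizer $L$ of the Hodge cocharacter $\mu$ gives a vector bundle $\E_\rho$ on $\Sb$, and we set
\[
H^i_\rho=H^i(\Sb,\E_\rho),\qquad H^i_{\rho,\cusp}=H^i(\Sb,\E_\rho(-\partial)).
\]
We write $|\rho|$ for one plus the largest norm of a torus character occurring in $\rho$, and $\rho(n)$ for the twist of $\rho$ by the $n$th power of the Hodge line bundle. The \emph{weights} of Definition \ref{weight} include all irreducible representations and all dual Weyl modules of $L$.

Let $I$ be the inner form of $G$ attached to the superspecial locus, and let $I(p)=I(\Z_p)/U_p$ be the image of $I(\Z_p)$ in $L(k)$. Let $Z\subset I(p)$ consist of the elements that are trivial in each $\F_p$-simple factor of $G^{\mathrm{ad}}$ on which $\mu$ is non-trivial. We compare $H^i_\rho$ with the following space of algebraic modular forms:
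\[
A_\rho=\{f:I(\Q)\backslash I(\A_f)/U_pK\to\rho\ :\ f(xz)=\rho(z)^{-1}f(x)\text{ for all }z\in Z\}.
\]
For the group $GU(r,s)$ of \cite{Red}, with $rs>0$, we have $d=rs$, the group $I(p)$ is the finite group $G(U_r\times U_s)$, and $Z=\F_{p^2}^\times$ comes from the centre of $G$. In that case every representation of $L$ is a direct sum of weights, and $A_\rho$ is a sum of copies of the space of scalar functions with the central character of $\rho$.

Denote by $[M:\pi]$ the Jordan--H\"older multiplicity of a simple Hecke module $\pi$ in $M$. If only the spherical operators are used, then $\pi$ is an eigensystem and $[M:\pi]$ is the dimension of its generalized eigenspace. Our main result (Theorem \ref{main}) is:

\begin{theorem}\label{intro1}
There is a constant $C$, depending only on the Shimura datum with its symplectic embedding and on $p$, such that
\[
\left|\,[H^i_\rho:\pi]-\frac{\dim H^i_\rho}{\dim A_\rho}\,[A_\rho:\pi]\,\right|\ \leq\ C\,|\rho|^{d-1}\,[A_\rho:\pi]
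\]
for every level $K$, every weight $\rho$, every degree $i$ and every simple Hecke module $\pi$. The same holds for $H^i_{\rho,\cusp}$.
\end{theorem}

For each $0\le i\le d$ there are Weyl chambers of directions along which $\dim H^i_\rho/\dim A_\rho$ has order at least $|\rho|^d$. Along them the multiplicities in $H^i_\rho$ and in $A_\rho$ are proportional up to a factor $1+O(1/|\rho|)$, and it follows that each degree alone carries all the eigensystems (Corollary \ref{degrees}). The theorem itself imposes no positivity or regularity on $\rho$, so it also covers classes that do not lift to characteristic zero. In every dimension $d$ there are examples for which the exponent $d-1$ cannot be lowered (Proposition \ref{sharp}).

In degree zero, a single non-zero form already forces all eigensystems to appear nearby (Theorem \ref{single}):

\begin{theorem}\label{intro2}
There is an integer $n_*$, independent of $K$ and $\rho$, with the following property. If $\rho$ is a weight with $H^0_\rho\neq0$ and $n\geq n_*$, then $H^0_{\rho(n)}$, $H^0_{\rho(n),\cusp}$ and $A_{\rho(n)}$ have the same simple constituents.
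\end{theorem}

Taking the union over all weights gives back the correspondence of eigensystems between modular forms and algebraic modular forms of level $U_pK$, with no assumption on the boundary.

As in \cite{Red}, we filter forms by their order of vanishing along the superspecial locus, so that leading terms are algebraic modular forms. The main new step is a converse. Any value taken by a leading term at one superspecial point can be prescribed at any other point, at the cost of a bounded increase of the weight. This squeezes a space of forms between two spaces of algebraic modular forms of almost equal dimension. (Counting sections through their leading terms is familiar from Okounkov's work \cite{Ok}.) To reach higher degrees we use the sequences of Hasse invariants of Boxer \cite{Bo} and Goldring--Koskivirta \cite{GK}, pulled back by a power of Frobenius comparable to $|\rho|$. A vanishing theorem that is linear in $|\rho|$ and independent of the level keeps all the constants uniform.

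\bigskip

Section 2 collects the facts on Shimura varieties that we use. Section 3 proves the vanishing theorem and applies it to Hasse sequences. Section 4 studies leading terms along the superspecial locus. Section 5 proves the two theorems above and discusses the sizes of the main term and of the error term.

\section{Shimura varieties of Hodge type}

\subsection{Integral models and automorphic bundles}\label{setup}

We fix $(G,X)$, an odd prime $p$, a reductive model of $G$ over $\Z_{(p)}$, and a Hodge embedding of this model into the symplectic similitude group of a self-dual lattice. Let $P\subset G_k$ be the parabolic subgroup of the Hodge filtration, $L$ its Levi factor centralizing $\mu$, and $T\subset B\subset L$ a Borel pair. We fix a norm on $X^*(T)_{\mathbb R}$. The action of $P$ on $\fu=(\mathrm{Lie}\,G/\mathrm{Lie}\,P)^\vee$ factors through $L$, and $\dim\fu=d\geq1$.

A \emph{level} is a compact open subgroup $K\subset G(\A_f^p)$ contained in a principal congruence subgroup, of level at least $3$ and prime to $p$, of the symplectic group. Let $S=S_K$ be the fibre over $k$ of the smooth integral model of level $G(\Z_p)K$ (\cite{Ki}). By \cite{MP}, the model has smooth projective toroidal compactifications whose boundary is a relative normal crossings divisor, and the de Rham $L$-torsor extends to them. We denote the special fibre of such a compactification by $\Sb=\Sb_K$. The Hodge line bundle $\omega$ is attached to a character $\det$ of $L$, and $\rho(n)=\rho\otimes\det^n$. The bundle $\omega$ is nef, because it comes from an ample bundle on the minimal compactification.

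We choose $\Sb$ so that there is an effective $\Q$-divisor $D$ with support $\partial$ for which
\begin{equation}\label{ample}
\omega(-D)\ \text{ is ample.}
\end{equation}
This is possible for the following reason. A projective toroidal compactification of the Siegel variety is a normalized blow-up of the minimal one along an ideal supported on the boundary (\cite{FC}, V.5.8), so it satisfies (\ref{ample}). For the induced cone decomposition, the compactification of $S$ is finite over that of the Siegel variety (\cite{MP}, 4.1). It is made smooth by star subdivisions, which are again normalized blow-ups along boundary ideals. Property (\ref{ample}) survives both steps.

The Kodaira--Spencer map gives an isomorphism, compatible with the action of $G(\A_f^p)$,
\begin{equation}\label{KS}
\Omega^1_{\Sb}(\log\partial)\simeq\E_{\fu}.
\end{equation}
Indeed it is an isomorphism on the generic fibre (\cite{Mu}) and on the interior of the integral model (\cite{Ki}, 1.5 and 2.3), and what remains has codimension two in a regular scheme. The similitude twist that \cite{Red} removes by rescaling the Hecke operators is here part of the representation $\fu$.

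A constant is called \emph{uniform} if it depends only on the data fixed in the first paragraph and on auxiliary choices made once and for all from them. In particular it does not depend on $K$, $\Sb$, $\rho$ or $\pi$.

\subsection{The stack of $G$-zips}

Let $\cX=[E\backslash G_k]$ be the stack of $G$-zips of type $\mu$. The zip group $E$ maps to $L$, so the bundles $\E_\rho$ and $\omega$ are defined on $\cX$. We use the following results.

\begin{description}
\item[(Z1)] The smooth stack $\cX$ has finitely many strata $\cX^w$, the $E$-orbits. Exactly one is closed; it has codimension $d$, and the others have smaller codimension. The reduced identity component of each stabilizer is unipotent (\cite{PWZ}, \S\S7--8).
\item[(Z2)] For each $w$, a positive power of $\omega$ has a section $h_w$ on the reduced closure of $\cX^w$ whose non-vanishing locus is $\cX^w$ (\cite{GK}, \S\S3--4).
\item[(Z3)] There is a morphism $\zeta:\Sb\to\cX$ compatible with the $L$-torsors, with refinements of the cone decomposition and with the action of $G(\A_f^p)$ (\cite{Zh}; \cite{GK}, Theorem 6.2.1). It is smooth (\cite{An}).
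\end{description}

\begin{lemma}\label{boundary}
If $\mathcal Y\subset\cX$ is closed of codimension $j$, then $\zeta^{-1}(\mathcal Y)\cap\partial$ has dimension less than $d-j$. In particular it is empty if $j=d$.
\end{lemma}

\begin{proof}
Let $t$ be an \'etale local equation of a branch of $\partial$ at a point $x$. In the toric charts of \cite{MP}, 4.1, it is a unit times a monomial. Fix a prime $\ell\ne p$. At a sufficiently small level $K'$ this monomial becomes an $\ell$th power. So the differential of $\Sb_{K'}\to\Sb_K$, at a point above $x$, takes values in the tangent space of $\{t=0\}$. Since $\Sb_{K'}\to\cX$ is smooth, the restriction of $\zeta$ to $\{t=0\}$ is smooth at $x$, and the claim follows.
\end{proof}

We write $F$ for absolute Frobenius. For $q=p^m$ we have $F^{m*}\E_\rho=\E_{\rho^{(q)}}$, where the Frobenius twist $\rho^{(q)}$ satisfies $|\rho^{(q)}|\le q|\rho|$.

\subsection{Weights}

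Write $G^{\mathrm{ad}}_{\F_p}=G_0\times G_1$, where $G_0$ is the product of the $\F_p$-simple factors on which $\mu$ is trivial. Let $G_0^{\mathrm{sc}}$ be the simply connected cover of $G_0$, and let $L'=\ker(L\to G_{0,k})$. Multiplication gives a surjective homomorphism $G^{\mathrm{sc}}_{0,k}\times L'\to L$.

\begin{definition}\label{weight}
A \textbf{weight} is a non-zero finite-dimensional representation $\rho$ of $L$ on which the centre of $G_k$ acts by a character, and whose pull-back to $G^{\mathrm{sc}}_{0,k}\times L'$ is an external tensor product $\rho_0\boxtimes\rho'$. We then put $\fE=\End(\rho_0)\subset\End(\rho)$.
\end{definition}

Irreducible representations and the dual Weyl modules $V(\kappa)=\Ind_B^L\kappa$ are weights. So are the duals of weights and their twists by characters. The group $L$ acts on the matrix algebra $\fE$ by conjugation, through $G_0$.

If $G_0=1$, then $\fE=k$ and only the condition on the centre remains. This is the case for Siegel varieties and for the groups $GU(r,s)$ with $rs>0$.

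\subsection{Hecke action}\label{hecke}

Let $g\in G(\A_f^p)$ and $K'=K\cap gKg^{-1}$. For a fine enough smooth cone decomposition, the projection and the translation by $g$ extend to maps $p_1,p_2:\Sb_{K'}\to\Sb_K$ over $\cX$. There are trace maps $Rp_{1*}\cO\to\cO$ and $Rp_{1*}\cO(-\partial)\to\cO(-\partial)$. By (\ref{KS}), the second is a twist of the Grothendieck trace on canonical bundles, and the first is dual to the pull-back of top forms. Over $S$ both are the sum over the fibres of $p_1$.

Let $\mathcal F$ be a coherent sheaf on $\cX$. Since $\zeta$ is flat at both levels, the projection formula gives operators
\[
T_g=\Tr_{p_1}\circ\, p_2^*
\]
on $H^i(\Sb,\zeta^*\mathcal F)$ and on $H^i(\Sb,\zeta^*\mathcal F(-\partial))$. They are functorial in $\mathcal F$ and commute with connecting homomorphisms. Neither the groups nor the operators depend on the cone decompositions (cf.\ \cite{GK}, \S8).

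A \emph{Hecke module} is a finite-dimensional $k$-vector space with operators $T_g$. We use no relation among these operators, so all our results hold as well for any subfamily of them, such as the spherical one. On the dual of a Hecke module, $T_g$ acts by the transpose of $T_{g^{-1}}$. Serre duality exchanges pull-backs and traces, so (\ref{KS}) gives an isomorphism of Hecke modules
\begin{equation}\label{duality}
(H^i_\rho)^\vee\simeq H^{d-i}_{\rho^\vee\otimes\wedge^d\fu,\ \cusp}.
\end{equation}

\section{Vanishing results for automorphic bundles}

In this section $\rho$ is an arbitrary representation of $L$.

\subsection{Positivity}

The use of Hasse invariants to test nefness stratum by stratum is due to Brunebarbe, Goldring, Koskivirta and Stroh; see \cite{Al}. We need the following form of it.

\begin{lemma}\label{nef}
For every vector bundle $\mathcal W$ on $\cX$ there is an integer $c$, independent of the level, such that $\zeta^*\mathcal W\otimes\omega^c$ is nef on $\Sb$.
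\end{lemma}

\begin{proof}
Let $Y\to\Sb$ be a map from a smooth connected projective curve, and let $\cN$ be a line bundle quotient of $\mathcal W|_Y$. We have to show that $\deg\cN\geq-c\deg\omega|_Y$. There are finitely many strata, so we may fix the stratum $\cX^w$ that receives the generic point of $Y$. We may also replace $\mathcal W$ and $\cN$ by a fixed Frobenius pull-back. By (Z1), the stabilizer of $\cX^w$ then acts on $\mathcal W$ through a smooth group with unipotent identity component.

Hence $\mathcal W|_{\cX^w}$ has a filtration on whose graded pieces the stabilizer acts through a finite group. Extend it to a filtration by coherent subsheaves on the closure of $\cX^w$. Consider the first step that maps non-trivially to $\cN$, and let $\mathcal Q$ be the corresponding graded piece. We obtain a non-zero map $\mathcal Q|_Y\to\cN$.

By the invariant theory of finite groups, for some $b\geq1$ there are finitely many sections of $\Sym^b\mathcal Q$ over $\cX^w$ with no common zero on $\mathbb P(\mathcal Q)$. After multiplication by a power of $h_w$, they extend to sections of $\Sym^b\mathcal Q\otimes\omega^e$ on the closure. One of them gives a non-zero section of $\cN^b\otimes\omega^e$ on $Y$. The integers $b$ and $e$ depend only on $w$ and $\mathcal Q$, and $\omega$ is nef, so the lemma follows.
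\end{proof}

Recall Fujita's theorem \cite{Fu}. For a coherent sheaf $\mathcal F$ and an ample bundle $\mathcal A$ on a projective $k$-scheme, there is $m_0$ such that $H^i(\mathcal F\otimes\mathcal A^m\otimes\cN)=0$ for $i>0$, $m\ge m_0$ and every nef line bundle $\cN$.

\begin{lemma}\label{fujita}
There is a uniform integer $c_0\geq1$ with the following property. On each $\Sb$ there is a line bundle $\mathcal A$ such that $H^i(\Sb,\E_{\rho(n)}\otimes\mathcal A\otimes\cN)=0$ for all $i>0$, all $\rho$, all $n\geq c_0|\rho|$ and all nef line bundles $\cN$.
\end{lemma}

\begin{proof}
We begin with dual Weyl modules. Choose dominant characters $\kappa_1,\dots,\kappa_r$ such that every dominant $\kappa$ is a sum $\sum m_l\kappa_l$ with $m_l\geq0$ and $\sum m_l=O(\|\kappa\|)$. (Subdivide the dominant cone into simplicial cones.) Choose $c$ as in Lemma \ref{nef} for $\bigoplus\E_{V(\kappa_l)}$. Consider the sheaf of algebras
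\[
\mathcal R=\bigoplus_{m_1,\dots,m_r\geq0}\E_{V(\sum m_l\kappa_l)}\otimes\omega^{c\sum m_l},
\]
graded by $\sum m_l$. It is generated in degree one, because the products $V(\kappa)\otimes V(\kappa')\to V(\kappa+\kappa')$ are surjective (\cite{Ja}, II.14.20). So $\cO(1)$ is nef on $\mathrm{Proj}\,\mathcal R\subset\mathbb P(\mathcal R_1)$. It becomes ample after a twist by a sufficiently ample bundle from $\Sb$.

For large $m$, the total direct image of $\cO(m)$ on $\Sb$ is $\mathcal R_m$. Fujita's theorem on $\mathrm{Proj}\,\mathcal R$ therefore gives $m_0$ and $\mathcal A$ such that $H^i(\Sb,\mathcal R_m\otimes\mathcal A\otimes\cN)=0$ for $i>0$ and $m\geq m_0$. By Fujita's theorem on $\Sb$, we may enlarge $\mathcal A$ so that this holds for $m<m_0$ as well. Taking direct summands proves the lemma for $\rho=V(\kappa)$. It then holds for every $\rho$ with a good filtration, that is, a filtration by dual Weyl modules.

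Now let $\rho$ be arbitrary, and let $\varrho$ be the half-sum of the positive roots of $L$. Choose a power $q=O(|\rho|)$ of $p$ such that $(q-1)\varrho+\nu$ is dominant for every character $\nu$ of $T$ occurring in $\rho$. The Steinberg module $\mathrm{St}=V((q-1)\varrho)$ is self-dual (\cite{Ja}, II.3.18). By the tensor identity and Kempf's vanishing theorem, $\rho\otimes\mathrm{St}$ has a good filtration. Hence so does $\tilde\rho=\rho\otimes\mathrm{St}\otimes\mathrm{St}$ (\cite{Ja}, II.4.21). There is an exact sequence
\[
0\to\rho_1\to\tilde\rho\to\rho\to0,\qquad |\rho_1|\le|\tilde\rho|=O(|\rho|).
\]
When $n$ is at least a uniform multiple of $|\rho|$, it embeds the cohomology group for $\rho$ in degree $i>0$ into the one for $\rho_1$ in degree $i+1$. We conclude by descending induction on $i$, starting from $i=d+1$. At each step $c_0$ increases and $\mathcal A$ is unchanged.
\end{proof}

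\subsection{Vanishing uniformly in the level}

We remove the twist $\mathcal A$, and with it the dependence on the level, by means of the Cartier operator. The method goes back to \cite{Fu} and to Raynaud's argument in \cite{DI}; the version with fractional divisors is Hara's \cite{Ha}.

\begin{proposition}\label{vanishing}
There is a uniform constant $c\geq1$ such that, for every $\rho$ and every $n\geq c|\rho|$,
\[
H^i_{\rho(n),\cusp}=0\ \text{ for }i>0,\qquad H^i_{\rho(-n)}=0\ \text{ for }i<d.
\]
\end{proposition}

\begin{proof}
By (\ref{duality}) it suffices to prove the first assertion. For a representation $\sigma$ and a rational number $t>0$, put
\[
H^j(\sigma;t)=H^j(\Sb,\E_\sigma(-\lceil tD\rceil)).
\]
Let $\mathrm V(i,c)$ be the statement that $H^j(\rho(n);t)=0$ for all $j\geq i$, all $\rho$, all $t>0$ and all $n\geq c(|\rho|+t)$. It holds trivially for $i=d+1$. Choose $c_1\ge1$ such that tensoring with any $\wedge^a\fu$, or with its dual, multiplies $|\cdot|$ by at most $c_1$. We claim that
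\[
\mathrm V(i+1,c)\ \Longrightarrow\ \mathrm V(i,c\,c_1^2)\qquad\text{for }i\geq1,\ c\geq c_0.
\]
The proposition follows from the claim by taking $t\leq1$ so small that $\lceil tD\rceil=\partial$.

The coefficients of $p\lceil tD\rceil-\lceil ptD\rceil$ lie between $0$ and $p-1$. By the logarithmic Cartier isomorphism (\cite{Ha}, \S3) and (\ref{KS}), the $\cO$-linear complex
\[
\mathcal C^\bullet=F_*\big(\Omega^\bullet(\log\partial)(-\lceil ptD\rceil)\big)\otimes\E_\sigma
\]
therefore has cohomology sheaves $\mathcal H^a=\E_{\wedge^a\fu\otimes\sigma}(-\lceil tD\rceil)$. By the projection formula, its terms satisfy $H^j(\mathcal C^a)=H^j(\wedge^a\fu\otimes\sigma^{(p)};pt)$.

Suppose that none of the $\mathcal C^a$ and $\mathcal H^a$ has cohomology in degrees $>i$. By ascending induction on $a$, neither do the sheaves of cycles and boundaries. The surjection $\mathcal C^d\to\mathcal H^d$ then induces a surjection
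\begin{equation}\label{cartier}
H^i(\wedge^d\fu\otimes\sigma^{(p)};pt)\twoheadrightarrow H^i(\wedge^d\fu\otimes\sigma;t).
\end{equation}

Assume $\mathrm V(i+1,c)$, and let $n\geq c\,c_1(|\rho|+t)$. For every power $q$ of $p$ and every $a$ we have $qn\geq c(|\wedge^a\fu\otimes\rho^{(q)}|+qt)$. So (\ref{cartier}) applies to each pair $(\rho(n)^{(q)},qt)$. Consequently $H^i(\wedge^d\fu\otimes\rho(n);t)$ is a quotient of $H^i(\wedge^d\fu\otimes\rho^{(q)}(qn);qt)$ for every $q$.

Put $n'=\lceil c_0c_1q|\rho|\rceil$, so that $qn-n'\geq qt-1$. The class of the line bundle
\[
\cN=\omega^{qn-n'}(-\lceil qtD\rceil)\otimes\mathcal A^{-1}
\]
is the sum of $qt$ times the ample class $\omega(-D)$, a non-negative multiple of $\omega$, and a class that stays bounded as $q$ varies. Hence $\cN$ is nef for large $q$, and Lemma \ref{fujita} gives $H^i(\wedge^d\fu\otimes\rho^{(q)}(qn);qt)=0$. Thus $H^i(\wedge^d\fu\otimes\rho(n);t)=0$. Replacing $\rho$ by $\rho\otimes\wedge^d\fu^\vee$ proves the claim.
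\end{proof}

From now on $c$ denotes the constant of Proposition \ref{vanishing}.

\subsection{Hasse sequences}

The following notion is adapted from \cite{Bo} and \cite{GK}.

\begin{definition}
A \textbf{Hasse sequence} of length $j\leq d$ is a chain of closed substacks $\cX=\cX_0\supset\dots\supset\cX_j$ in which $\cX_l$ is the zero scheme of a section $h_l\in H^0(\cX_{l-1},\omega^{n_l})$. We require that $n_l\geq1$, that $h_l$ is a non-zero-divisor, and that $h_l$ vanishes on the closed stratum.
\end{definition}

Each $\cX_l$ is Cohen--Macaulay of pure codimension $l$, and $\cX_d$ is a thickening of the closed stratum.

\begin{lemma}\label{extend}
A Hasse sequence of length $j<d$ can be extended by one step, with $n_{j+1}$ divisible by any given positive integer.
\end{lemma}

\begin{proof}
The irreducible components of $\cX_j$ are closures of non-closed strata $\cX^w$. The section $h_w$ vanishes where the closure of $\cX^w$ meets the other components. So a power of it extends by zero to $(\cX_j)_{\mathrm{red}}$. Raise these extensions to a common weight and add them. A high $p$-power of the sum lifts canonically to $\cX_j$. The lift is invertible at the generic points, so it is a non-zero-divisor. Any power of it has the same properties.
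\end{proof}

We fix a Hasse sequence of length $d$ in which every $n_j$ is divisible by the order of the finite group $I(p)$ of \ref{unif}. Put $s_j=n_1+\dots+n_j$. Let $\fm$ be the ideal of the reduced closed stratum of $\cX$; we use the same letter for its pull-back to $\Sb$.

For $q=p^m$, let $\fm^{[q]}$ be the Frobenius power of $\fm$, and let $S_j^{[q]}\subset\Sb$ be the inverse image of $\cX_j$ under $F^m\circ\zeta$. As $F$ and $\zeta$ are flat, we have exact sequences, pulled back from $\cX$:
\begin{equation}\label{hasse}
0\to\E_{\rho(n-qn_j)}|_{S_{j-1}^{[q]}}\xrightarrow{\ h_j^q\ }\E_{\rho(n)}|_{S_{j-1}^{[q]}}\to\E_{\rho(n)}|_{S_j^{[q]}}\to0.
\end{equation}
When $K$, $\rho$ and $q$ are understood, we consider the Hecke modules
\[
M_j(n)=H^0\big(S_j^{[q]},\E_{\rho(n)}(-\partial)\big).
\]

\begin{corollary}\label{thick}
Let $q\geq c|\rho|$ and $0\le j\le d$.
\begin{description}
\item[(a)] If $n\geq q(s_j+1)$, then $\E_{\rho(n)}(-\partial)$ has no higher cohomology on $S_j^{[q]}$, and $M_0(n)\to M_j(n)$ is surjective.
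\item[(b)] For each integer $r\geq0$ there is a uniform integer $a_r$ such that, for $n\leq rq$, an element of $M_j(n)$ that vanishes modulo $(\fm^{[q]})^{a_r}$ is zero. The same holds without the twist by $-\partial$.
\item[(c)] For $1\leq i\leq d$ there is an exact sequence of Hecke modules
\[
0\to M_{i-1}(qs_{i-1})\to M_{i-1}(qs_i)\to M_i(qs_i)\to H^i_{\rho,\cusp}\to0.
\]
\end{description}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{vanishing} and (\ref{hasse}) by induction on $j$. For (c), twist (\ref{hasse}) by $-\partial$ and take $n=qs_j$, for $j=1,\dots,i$. The middle terms are acyclic by (a), and (c) follows by dimension shifting.

For (b), Lemma \ref{boundary} shows that a local equation of $\partial$ is a non-zero-divisor on the Cohen--Macaulay scheme $S_j^{[q]}$. So it suffices to treat the untwisted case. For any Hasse sequence, Proposition \ref{vanishing} and induction on $l$ give
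\[
H^i(S_l^{[q]},\E_{\rho(n)})=0\qquad\text{for }n\leq-q,\ i<d-l.
\]
Complete $h_1,\dots,h_j$ to a second Hasse sequence $(\cX'_l)$ of length $d$ with $n'_l\geq r+1$ for $l>j$. For $j<l\leq d$, the kernel of the restriction of sections of $\E_{\rho(n)}$ from $S'^{[q]}_{l-1}$ to $S'^{[q]}_l$ is
\[
H^0(S'^{[q]}_{l-1},\E_{\rho(n-qn'_l)})=0.
\]
It remains to choose $a_r$ so that, for each $j$, the ideal of the corresponding $\cX'_d$ contains $\fm^{a_r}$.
\end{proof}

\section{Expansions along the superspecial locus}

\subsection{Uniformization and algebraic modular forms}\label{unif}

The \emph{superspecial locus} $\Sigma=\Sigma_K$ is the subscheme of $\Sb$ defined by $\fm$. It is finite and reduced by (Z3), and it lies in $S$ by Lemma \ref{boundary}. It is the Ekedahl--Oort stratum of length zero, which is a non-empty central leaf of the basic Newton stratum (\cite{Ni}; \cite{SZ}, \S6).

We use its uniformization in the form given by Terakado and Yu (\cite{TY}, \S\S2--3 of the arXiv version). The self-quasi-isogenies of a point of $\Sigma$ define an inner form $I$ of $G$ with $I(\A_f^p)=G(\A_f^p)$. The stabilizer $I(\Z_p)$ of the Dieudonn\'e module acts on the $G$-zip of this point, and hence maps to $L(k)$. Call the kernel $U_p$ and the finite image $I(p)$. Then there are identifications
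\[
\Sigma_K=I(\Q)\backslash I(\A_f)/I(\Z_p)K
\]
under which the $L$-torsor on $\Sigma_K$ is induced from the $I(p)$-torsor
\[
\tS_K=I(\Q)\backslash I(\A_f)/U_pK.
\]
These identifications are compatible with the action of $G(\A_f^p)$.

For a representation $\sigma$ of $I(p)$ over $k$, put
\[
\Malg_\sigma=\{f:\tS\to\sigma\ :\ f(x\gamma)=\sigma(\gamma)^{-1}f(x)\text{ for }\gamma\in I(p)\}.
\]
This is an exact functor to Hecke modules, and $\dim\Malg_\sigma=\#\Sigma\cdot\dim\sigma$. If $\sigma$ is a representation of $L$, then $\Malg_\sigma=H^0(\Sigma,\E_\sigma)$. The group $Z$ of the introduction is the kernel of $I(p)\to G_1(k)$, and
\[
A_\rho=\Malg_{\Ind_Z^{I(p)}\rho}.
\]

Since $I$ is an inner form of a group that is unramified at $p$, the group $I(\Q)$ is dense in $I(\Q_p)$ (\cite{Sa}, Corollaire 3.5). Therefore
\begin{equation}\label{transitive}
\text{every point of $\tS$ has a representative in $G(\A_f^p)$.}
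\end{equation}

\begin{lemma}\label{Z}
The group $Z$ acts trivially on $\fu$, and it acts on any weight $\rho$ by elements of $\fE$. Every element of $I(p)$ of order prime to $p$ that acts trivially on $\fu$ lies in $Z$.
\end{lemma}

\begin{proof}
An element of $Z$ is the product of a central element of $G(k)$ and an element coming from $G_0^{\mathrm{sc}}(k)$. This gives the first sentence.

Let $\gamma\in I(p)$ have order prime to $p$ and act trivially on $\fu$. It is conjugate in $L(k)$ to an element of $T(k)$. In a $k$-simple factor of $G^{\mathrm{ad}}$ on which $\mu$ is non-trivial, the roots occurring in $\fu$ generate the root lattice. So $\gamma$ is trivial in every such factor.

Next, $\gamma$ comes from an element $(a,b)\in E$ that fixes a point of $G_k$. Thus $a$ and $b$ are conjugate in $G(k)$. By the definition of $E$, they lie in parabolic subgroups and have Levi components $\gamma$ and $\varphi(\gamma)$, where $\varphi$ is the Frobenius of $G_{\F_p}$. Taking semisimple parts, we see that $\gamma$ is conjugate to $\varphi(\gamma)$. So the set of $k$-simple factors in which $\gamma$ is trivial is stable under Frobenius, and $\gamma$ is trivial in $G_1$.
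\end{proof}

\begin{lemma}\label{jets}
Let $e\geq0$. For all $n$ beyond a uniform bound depending on $e$, all levels and all weights, the following restriction maps are surjective:
\[
H^0(\Sb,\omega^n(-\partial))\to H^0(\Sb,\omega^n/\fm^{e+1}\omega^n),\qquad
H^0(\Sb,\E_{\fE}\otimes\omega^n)\to H^0(\Sigma,\E_{\fE}\otimes\omega^n).
\]
\end{lemma}

\begin{proof}
For the first map, apply Corollary \ref{thick}(a) to the trivial representation, with $j=d$ and a fixed $q>\max(c,e)$.

For the second, choose an algebraic representation $\sigma_0$ of $G_{0,k}$ whose restriction to $G_0(\F_p)$ surjects onto the regular representation. The same corollary gives the surjectivity with $\sigma_0$ in place of $\fE$. By Lang's theorem, the stack of $G_0$-zips of trivial type is the classifying stack of $G_0(\F_p)$. So the $G_0$-torsor on $\cX$ comes from a $G_0(\F_p)$-torsor. It follows that $\E_{\fE}$ is a quotient of a sum of copies of $\E_{\sigma_0}$, whatever the weight.
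\end{proof}

\subsection{Leading terms}

Fix a weight $\rho$, a power $q\geq c|\rho|$ of $p$, and an index $0\le j\le d$. Filter the structure sheaf of $S_j^{[q]}$ by the images of the ideals
\[
J^{a,b}=\fm^b(\fm^{[q]})^a+(\fm^{[q]})^{a+1},\qquad a\geq0,\quad 0\leq b\leq d(q-1),
\]
in lexicographic order. This filtration comes from $\cX$, so pull-backs and traces respect it.

We describe its graded pieces. By (\ref{KS}), a point of $\tS$ identifies the cotangent space of $S$ at its image in $\Sigma$ with $\fu$. It therefore identifies the $a$th $\fm$-adic graded piece of the local ring of $\zeta^{-1}(\cX_j)$ with a quotient $N_a$ of $\Sym^a\fu$. By Hecke equivariance and (\ref{transitive}), this quotient does not depend on the point. In particular it is a representation of $I(p)$.

As Frobenius is flat, the graded piece of index $(a,b)$ is the sheaf on $\Sigma$ attached to $N_a^{(q)}\otimes R_b$, where
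\[
R=\bigoplus_bR_b=\Sym\fu/(t^q:t\in\fu).
\]
We obtain a filtration on $M_j(n)$, which is finite by Corollary \ref{thick}(b), and injections of Hecke modules
\[
\gr^{a,b}M_j(n)\hookrightarrow\Malg_{N_a^{(q)}\otimes R_b\otimes\rho(n)}.
\]

\begin{definition}
Let $\tau^{a,b}_n\subset N_a^{(q)}\otimes R_b\otimes\rho(n)$ be the $\fE$-submodule generated by all the values of all the functions in $\gr^{a,b}M_j(n)$. The \textbf{representation of leading terms} is $\tau_n=\bigoplus_{a,b}\tau_n^{a,b}$.
\end{definition}

It is stable under $I(p)$, and by construction
\begin{equation}\label{upper}
\gr M_j(n)\subset\Malg_{\tau_n}.
\end{equation}
The algebra $\Sym\fu$ acts on the ambient space through $R$, and this action commutes with $\fE$. The next proposition is the converse to (\ref{upper}).

\begin{proposition}\label{move}
Let $e\geq0$. For all $n'$ beyond a uniform bound depending on $e$, and for all $K$, $\rho$, $q$, $j$ and $n$, we have
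\[
\Malg_{(\Sym^{\leq e}\fu\cdot\tau_n)\otimes\det^{n'}}\subset\gr M_j(n+n').
\]
\end{proposition}

\begin{proof}
Let $f\in M_j(n)$ lie in the step $(a,b)$ of the filtration, and let $v$ be the value of its class at a point $x\in\tS_K$. Let $\phi\in\Sym^{b'}\fu$ with $b'\leq e$, let $\epsilon\in\fE$, and let $y\in\tS_K$. The left-hand side is spanned by the equivariant functions that are supported on $yI(p)$ and take the value $\phi\epsilon v$ at $y$. We realize each of these functions as a leading term. We may assume that $\phi\epsilon v\neq0$.

By Lemma \ref{jets}, there is a scalar form $u_1$ that vanishes to order at least $b'$ along $\Sigma_K$ and whose term of degree $b'$ at $x$ is $\phi$. There is also an $\E_{\fE}$-valued form $u_2$ with value $\epsilon$ at $x$. The product $u_1u_2f$ lies in the step $(a,b+b')$, and its class has the value $\phi\epsilon v$ at $x$.

By (\ref{transitive}), choose representatives $x_0,y_0\in G(\A_f^p)$ of $x$ and $y$. Put $g=y_0^{-1}x_0$, and let $K'$, $p_1$, $p_2$ be as in \ref{hecke}. The class $y'\in\tS_{K'}$ of $y_0$ satisfies $p_1(y')=y$ and $p_2(y')=x$. Lemma \ref{jets} at level $K'$ gives a scalar form $u_3$ with value $1$ at $y'$ that vanishes at all the other points of $\Sigma_{K'}$. Consider
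\[
\Tr_{p_1}\big(u_3\cdot p_2^*(u_1u_2f)\big).
\]
This section lies in the step $(a,b+b')$. Since $p_1$ is finite \'etale over $S$, its class is computed by summing over the fibres of $\tS_{K'}\to\tS_K$. Only the orbit of $y'$ contributes, so the class is the required function.

The powers of $\omega$ used for $u_1$, $u_2$ and $u_3$ can be chosen freely beyond the uniform bound of Lemma \ref{jets}. So their sum $n'$ can be any integer beyond three times that bound.
\end{proof}

Fix a uniform positive multiple $n_0$ of $\#I(p)$ for which Lemma \ref{jets} holds with $(e,n)=(0,n_0)$ and Proposition \ref{move} holds with $(e,n')=(1,n_0)$.

\subsection{Growth of the spaces of sections}

Here and in \ref{correspondence}, all implied constants are uniform and independent of $q$.

\begin{lemma}\label{growth}
For $q\geq c|\rho|$ and $-n_0\leq n\leq qs_d$, we have
\[
\dim M_j(n+n_0)-\dim M_j(n)=O(\#\Sigma\cdot\dim\rho\cdot q^{d-1}).
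\]
\end{lemma}

\begin{proof}
Call the difference $\delta(n)$. It is zero if $j=d$, so let $j<d$. Choose a section $u$ of $\omega^{n_0}$ with no zero on $\Sigma$. By Corollary \ref{thick}(b), multiplication by $u$ is injective on every $M_l(n)$. Hence
\[
\delta(n)=\dim M_j(n+n_0)/uM_j(n).
\]

Put $h=h_{j+1}^q$. We claim that multiplication by $h$ is injective on these quotients, so that $\delta(n)\leq\delta(n+qn_{j+1})$. Suppose that $hf=uf'$. The image of $f'$ in $M_{j+1}(n+qn_{j+1})$ is killed by $u$, so it is zero. By (\ref{hasse}) we can write $f'=hf''$, and then $f=uf''$. This proves the claim.

Applying the claim a bounded number of times, we may assume that $q(s_d+1)\leq n\leq rq$ for a uniform $r\ge s_d+d+1$. By Corollary \ref{thick}(a), for $n\geq q(s_d+1)$ the dimension of $M_j(n)$ is an Euler characteristic. So it equals $Q(n)$ for a polynomial $Q$ of degree at most $d$.

The quotient $\cO_{\Sb}/(\fm^{[q]})^{a_r}$ has length $O(\#\Sigma\cdot q^d)$. So Corollary \ref{thick}(b) gives
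\[
Q(qx)=O(\#\Sigma\cdot\dim\rho\cdot q^d)\qquad\text{for }x=s_d+1,\dots,s_d+d+1.
\]
By Lagrange interpolation, the coefficients of the polynomial $x\mapsto Q(qx)$ satisfy the same bound. Finally, $\delta(n)$ is the increment of this polynomial over a step of length $n_0/q$ inside a bounded interval.
\end{proof}

\section{Comparing Hecke multiplicities}

\subsection{The correspondence with multiplicities}\label{correspondence}

\begin{proposition}\label{H0}
Let $\rho$ be a weight, $q\geq c|\rho|$ and $0\le j\le d$. Let $n$ be a multiple of $\#I(p)$ with $0\leq n\leq qs_d$. There is a real number $\lambda$ such that, for every simple Hecke module $\pi$,
\[
[M_j(n):\pi]=[A_\rho:\pi]\cdot\big(\lambda+O(q^{d-1})\big).
\]
\end{proposition}

\begin{proof}
The powers of $\det$ that occur below are trivial on $I(p)$, and we omit them. Put $\tau=\tau_{n-n_0}$ and $\tau^+=\tau_n$. By (\ref{upper}) and Proposition \ref{move},
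\begin{equation}\label{sandwich}
\gr M_j(n-n_0)\subset\Malg_\tau\subset\Malg_{\tau+\fu\tau}\subset\gr M_j(n)\subset\Malg_{\tau^+}\subset\gr M_j(n+n_0).
\end{equation}
Thus $\tau+\fu\tau\subset\tau^+$. Comparing dimensions and using Lemma \ref{growth}, we also find
\begin{equation}\label{gap}
\dim(\tau^+/\tau)=O(\dim\rho\cdot q^{d-1}).
\end{equation}

Fix $\pi$. For a representation $\sigma$ of $I(p)$, put $m(\sigma)=[\Malg_\sigma:\pi]$. This function is additive and non-negative.

Let $H$ be a group with $Z\subset H\subset I(p)$. Let $\sigma$ be a representation of $H$ whose restriction to $Z$ comes from an $\fE$-module through $Z\to\fE^\times$. Since $\fE$ is a matrix algebra, $\sigma^{\oplus\dim\rho}\simeq\rho^{\oplus\dim\sigma}$ as representations of $Z$. Hence
\begin{equation}\label{dominate}
m(\Ind_H^{I(p)}\sigma)\leq m(\Ind_Z^{I(p)}\sigma)=\frac{\dim\sigma}{\dim\rho}\,[A_\rho:\pi].
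\end{equation}
By Lemma \ref{Z}, the group $Z$ acts on $N_a^{(q)}\otimes R\otimes\rho$ through $\fE$. So (\ref{dominate}) applies to $\tau$ and to $\tau^+/\tau$. Together with (\ref{sandwich}) and (\ref{gap}), it gives
\begin{equation}\label{first}
[M_j(n):\pi]=m(\tau)+O\big(q^{d-1}[A_\rho:\pi]\big).
\end{equation}

It remains to estimate $m(\tau)$. Put $\Gamma=I(p)/Z$. Let $\gamma\neq1$ be an element of $\Gamma$ of order prime to $p$, and let $H_\gamma\subset I(p)$ be the inverse image of $\langle\gamma\rangle$. The element $\gamma$ has a lift of order prime to $p$. So by Lemma \ref{Z} there is a non-zero vector $t\in\fu$ on which $\langle\gamma\rangle$ acts by a non-trivial character $\alpha_\gamma$. Multiplication by $t$ is an $\fE$-linear and $H_\gamma$-equivariant map
\[
t:\alpha_\gamma\otimes\tau\to\tau^+.
\]
The kernel of $t$ on $R$ has dimension $q^{d-1}$. By Corollary \ref{thick}(b), only a uniformly bounded set of indices $a$ occurs in $\tau$. So the displayed map has a kernel of dimension $O(\dim\rho\cdot q^{d-1})$. By (\ref{gap}), the same bound holds for its cokernel. In the Grothendieck group of $H_\gamma$ we have
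\[
[\tau]-[\alpha_\gamma\otimes\tau]=[\coker t]-[\ker t]-[\tau^+/\tau].
\]
Applying (\ref{dominate}) to the three terms, we obtain, for every character $\beta$ of $\langle\gamma\rangle$,
\begin{equation}\label{second}
m\big(\Ind_{H_\gamma}^{I(p)}(\beta\otimes\tau)\big)-m\big(\Ind_{H_\gamma}^{I(p)}(\alpha_\gamma\beta\otimes\tau)\big)=O\big(q^{d-1}[A_\rho:\pi]\big).
\end{equation}

Brauer characters identify the complexified Grothendieck ring of $k[\Gamma]$ with the ring of class functions on the elements of order prime to $p$. The class $1-[k[\Gamma]]/\#\Gamma$ vanishes at the identity. So it is a linear combination of the functions induced from the indicator function of $\gamma$ on $\langle\gamma\rangle$, for $\gamma\ne1$. This indicator function is divisible by $1-[\alpha_\gamma]$, because $\alpha_\gamma(\gamma)\ne1$. Hence
\[
1-\frac{[k[\Gamma]]}{\#\Gamma}=\sum_{\gamma,\beta}c_{\gamma,\beta}\,\Ind_{\langle\gamma\rangle}^\Gamma\big([\beta]-[\alpha_\gamma\beta]\big)
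\]
with uniform complex constants $c_{\gamma,\beta}$.

Inflate this identity to $I(p)$, multiply by $[\tau]$, and apply $m$. Since $k[\Gamma]\otimes\tau=\Ind_Z^{I(p)}\tau$, formulas (\ref{dominate}) and (\ref{second}) give
\[
m(\tau)=[A_\rho:\pi]\left(\frac{\dim\tau}{\#\Gamma\cdot\dim\rho}+O(q^{d-1})\right).
\]
Together with (\ref{first}), this proves the proposition.
\end{proof}

\begin{theorem}\label{main}
There is a uniform constant $C$ with the following property. Let $K$ be a level, $\rho$ a weight and $i$ an integer, and let $M$ be either $H^i_\rho$ or $H^i_{\rho,\cusp}$. Then, for every simple Hecke module $\pi$,
\[
\left|\,[M:\pi]-\frac{\dim M}{\dim A_\rho}\,[A_\rho:\pi]\,\right|\leq C\,|\rho|^{d-1}\,[A_\rho:\pi].
\]
In particular, every simple constituent of $M$ occurs in $A_\rho$. The two modules have the same simple constituents as soon as $\dim M>C|\rho|^{d-1}\dim A_\rho$.
\end{theorem}

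\begin{proof}
Let first $M=H^i_{\rho,\cusp}$, with $0\leq i\leq d$. Choose the power $q$ of $p$ with $c|\rho|\leq q<pc|\rho|$. If $i=0$, then $M=M_0(0)$. If $i\geq1$, then Corollary \ref{thick}(c) gives
\[
[M]=[M_i(qs_i)]-[M_{i-1}(qs_i)]+[M_{i-1}(qs_{i-1})].
\]
In both cases, Proposition \ref{H0} provides a number $\lambda$, independent of $\pi$, such that
\[
[M:\pi]=[A_\rho:\pi]\cdot\big(\lambda+O(|\rho|^{d-1})\big).
\]
Multiplying by $\dim\pi$ and summing over $\pi$, we find $\lambda=\dim M/\dim A_\rho+O(|\rho|^{d-1})$. This proves the cuspidal case.

For $M=H^i_\rho$, apply the cuspidal case to the weight $\rho^\vee\otimes\wedge^d\fu$, the degree $d-i$ and the module $\pi^\vee$. Since $Z$ acts trivially on $\fu$, we have $A_{\rho^\vee\otimes\wedge^d\fu}=A_{\rho^\vee}$. Summation over $\tS/Z$ identifies this Hecke module with the dual of $A_\rho$. We conclude by (\ref{duality}).
\end{proof}

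\subsection{The eigensystems of a single weight}

\begin{theorem}\label{single}
There is a uniform integer $n_*$ such that, for every level, every weight $\rho$ with $H^0_\rho\neq0$ and every $n\geq n_*$, the Hecke modules $H^0_{\rho(n)}$, $H^0_{\rho(n),\cusp}$ and $A_{\rho(n)}$ have the same simple constituents.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to show that each constituent of $A_{\rho(n)}$ occurs in $H^0_{\rho(n),\cusp}$. By Corollary \ref{thick}(b), a non-zero element of $H^0_\rho$ has a finite order of vanishing $b$ along $\Sigma$. Multiply it by a section of $\omega^{n_0}(-\partial)$ with no zero on $\Sigma$, and replace $\rho$ by $\rho(n_0)$. We may thus assume that the form is cuspidal.

Put $e=\#I(p)$, and take $j=0$ and $q>\max(b+e,c|\rho|)$. Then $R$ agrees with $\Sym\fu$ in degrees at most $b+e$. The space $\theta=\tau_0^{0,b}$ is a non-zero subspace of $\Sym^b\fu\otimes\rho$, stable under $I(p)$ and $\fE$. Put $\theta'=\Sym^{\leq e}\fu\cdot\theta$. By Proposition \ref{move}, $\Malg_{\theta'\otimes\det^n}$ is contained in $\gr H^0_{\rho(n),\cusp}$ for all $n$ beyond a uniform bound.

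Regard the elements of $\theta'$ as polynomial maps $\fu^\vee\to\rho$. Let $Z'$ be the kernel of the action of $I(p)$ on $\fu$. A general $\xi\in\fu^\vee$ has stabilizer $Z'$, and the space of values $\theta(\xi)\subset\rho$ is non-zero. Polynomials of degree at most $e$ interpolate every function on the orbit of $\xi$. So restriction to this orbit maps $\theta'$ onto $\Ind_{Z'}^{I(p)}\theta(\xi)$.

By Lemma \ref{Z}, $Z'/Z$ is a $p$-group. Hence $\Ind_{Z'}^{I(p)}\theta(\xi)$ has the same simple constituents as $\Ind_Z^{I(p)}\theta(\xi)$. These are the constituents of $\Ind_Z^{I(p)}\rho$, because $\theta(\xi)$ is a non-zero $\fE$-module. Twisting by $\det^n$ and applying the exact functor $\Malg$ finishes the proof.
\end{proof}

\subsection{The size of the main term}

Let $\kappa\in X^*(T)$ be dominant for $L$ and regular for $G$, and let $\kappa_0$ be dominant for $L$. Put $\rho_n=V(\kappa_0+n\kappa)$. The bundles $\E_{\rho_n}$ and the operators $T_g$ are defined over the Witt vectors of $k$. Let $\overline H{}^{\,j}_n$ be the reduction modulo $p$ of the torsion-free quotient of the integral cohomology of $\E_{\rho_n}$ in degree $j$. Its constituents are the reductions of the Hecke modules that occur in characteristic zero.

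\begin{corollary}\label{degrees}
Fix $K$, $\kappa$ and $\kappa_0$. There is a degree $i=i(\kappa)$ such that, as $n\to\infty$,
\[
\frac{[H^i_{\rho_n}:\pi]}{\dim H^i_{\rho_n}}=\frac{[A_{\rho_n}:\pi]}{\dim A_{\rho_n}}\big(1+O(1/n)\big),\qquad
\frac{[\overline H{}^{\,i}_n:\pi]}{\dim\overline H{}^{\,i}_n}=\frac{[A_{\rho_n}:\pi]}{\dim A_{\rho_n}}+O(1/n).
\]
Moreover, for each fixed $0\leq i\leq d$, the simple Hecke modules occurring in the spaces $H^i_\rho$, as $\rho$ varies, are exactly those occurring in the algebraic modular forms of level $U_pK$.
\end{corollary}

\begin{proof}
Let $d'=d+\dim L/B$ be the number of positive roots of $G$. Then $\dim A_{\rho_n}$ has order $n^{d'-d}$.

Work first in characteristic zero. Lan's vanishing theorem \cite{La} gives a degree $i(\kappa)$, depending only on the Weyl chamber of $\kappa$, with the following property. For large $n$, the bundle $\E_{\rho_n}$ has no cohomology below $i(\kappa)$, and $\E_{\rho_n}(-\partial)$ has none above it. The integer $d-i(\kappa)$ runs through the lengths of the Kostant representatives, so $i(\kappa)$ takes every value from $0$ to $d$.

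The cohomology of these two bundles differs by that of $\E_{\rho_n}|_\partial$. The latter has dimension $O(n^{d'-1})$, as one sees on the $L/B$-bundle over $\partial$. Hence
\[
\dim\overline H{}^{\,j}_n=O(n^{d'-1})\qquad\text{for }j\neq i(\kappa).
\]
By Mumford's proportionality theorem \cite{Mu} and the regularity of $\kappa$, the Euler characteristic of $\E_{\rho_n}$ is a polynomial in $n$ of degree exactly $d'$. So for $i=i(\kappa)$ we have $\dim H^i_{\rho_n}\geq\dim\overline H{}^{\,i}_n\gg n^{d'}$.

The first formula now follows from Theorem \ref{main}. For the second, take the alternating sum of that theorem over all degrees, and use $\sum(-1)^j[\overline H{}^{\,j}_n]=\sum(-1)^j[H^j_{\rho_n}]$.

For the last assertion, let $\sigma$ be a simple representation of $I(p)$. It is a constituent of some $V(\kappa_0)$, because the ring of regular functions on $L$ surjects onto the functions on $I(p)$, and every simple $L$-module embeds in a dual Weyl module. If $\#I(p)$ divides $n$, then $V(n\kappa)$ contains a non-zero $I(p)$-invariant vector: take the product of the translates of a non-zero vector of $V(\kappa)$, and raise it to a power. Multiplication by this vector embeds $V(\kappa_0)$ in $\rho_n$. So every constituent of $\Malg_\sigma$ occurs in $A_{\rho_n}$, and hence in $H^{i(\kappa)}_{\rho_n}$ for large such $n$. The opposite inclusion is part of Theorem \ref{main}.
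\end{proof}

\subsection{The size of the error term}

\begin{proposition}\label{sharp}
For every $d\geq1$ there is a Shimura variety of Hodge type of dimension $d$ for which the factor $|\rho|^{d-1}$ in Theorem \ref{main} cannot be replaced by $o(|\rho|^{d-1})$, even at a fixed level, in degree zero and for scalar weights.
\end{proposition}

\begin{proof}
Let $G\subset GL_2^d$ be the group of tuples with equal determinants. Take $p=5$, the principal level $3$, and $\rho=\det^{4n}$ with $n\ge1$. The group $Z$ is contained in $(\F_5^\times)^d$, so $A_\rho$ does not depend on $n$.

The variety $\Sb$ consists of two copies of $X(3)^d=(\mathbb P^1)^d$, and the Hodge bundle of $X(3)$ has degree one. Thus $\dim H^0_\rho=2(4n+1)^d$. The order of $G(\Z/3\Z)$ is prime to $5$, so the average of the corresponding operators $T_g$ is an idempotent. Its image in $H^0_\rho$ is the $d$th tensor power of the space of elliptic modular forms of level one and weight $4n$. This image has dimension $(\lfloor n/3\rfloor+1)^d$.

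The rank of an idempotent is additive in exact sequences. So an error $o(n^{d-1})$ would give a constant $\lambda$ with
\[
(\lfloor n/3\rfloor+1)^d=\lambda(4n+1)^d+o(n^{d-1}).
\]
Subtracting the cases $n=3m$ and $n=3m+1$ forces $\lambda=0$, which is impossible.
\end{proof}

\begin{remark}\normalfont
We have not determined the best exponent for each individual group, and we have not made the dependence of $C$ on $p$ explicit. Our results concern Jordan--H\"older multiplicities. They give the dimensions of generalized eigenspaces, and say nothing about the nilpotent part of the Hecke action.
\end{remark}

\begin{thebibliography}{PWZ}
\bibitem[Al]{Al} T. Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, Algebra Number Theory 19 (2025).
\bibitem[An]{An} F. Andreatta, \emph{On two mod $p$ period maps: Ekedahl--Oort and fine Deligne--Lusztig stratifications}, Math. Ann. 385 (2023).
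\bibitem[BP]{BP} J. Bergdall, R. Pollack, \emph{Slopes of modular forms and the ghost conjecture, II}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[Bo]{Bo} G. Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, arXiv:1507.05922.
\bibitem[DI]{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FG]{FG} Y. Fam, A. Ghitza, \emph{Hecke structure of quaternionic modular forms mod $p$}, arXiv:2609.15495.
\bibitem[Fu]{Fu} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Lecture Notes in Math. 1016, Springer, 1983.
\bibitem[Gh]{Gh} A. Ghitza, \emph{Hecke eigenvalues of Siegel modular forms (mod $p$) and of algebraic modular forms}, J. Number Theory 106 (2004).
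\bibitem[GK]{GK} W. Goldring, J.-S. Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).
\bibitem[Gr]{Gr} B. Gross, \emph{Algebraic modular forms}, Israel J. Math. 113 (1999).
\bibitem[Ha]{Ha} N. Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Jo]{Jo} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. 270 (1982).
\bibitem[Ki]{Ki} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[La]{La} K.-W. Lan, \emph{Vanishing theorems for coherent automorphic cohomology}, Res. Math. Sci. 3 (2016).
\bibitem[MP]{MP} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
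\bibitem[Mu]{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem[Ni]{Ni} S. Nie, \emph{Fundamental elements of an affine Weyl group}, Math. Ann. 362 (2015).
\bibitem[Ok]{Ok} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).
\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn, P. Ziegler, \emph{Algebraic zip data}, Doc. Math. 16 (2011).
\bibitem[Red]{Red} D. Reduzzi, \emph{Hecke eigensystems for (mod $p$) modular forms of PEL-type and algebraic modular forms}, arXiv:1101.3143.
\bibitem[Rep]{Rep} S. Reppen, \emph{Systems of Hecke eigenvalues on subschemes of Shimura varieties}, arXiv:2409.11720.
\bibitem[Ro]{Ro} S. Rozensztajn, \emph{Asymptotic values of modular multiplicities for $GL_2$}, arXiv:1209.5666.
\bibitem[Sa]{Sa} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981).
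\bibitem[Se]{Se} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996).
\bibitem[SZ]{SZ} X. Shen, C. Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. 26 (2022).
\bibitem[TY]{TY} Y. Terakado, C.-F. Yu, \emph{Hecke eigensystems of automorphic forms (mod $p$) of Hodge type and algebraic modular forms}, Math. Ann. 382 (2022); arXiv:2006.14342.
\bibitem[Zh]{Zh} C. Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. 70 (2018).
\end{thebibliography}

\end{document}
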